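\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\begin{frontmatter}
\title{A scaling proof of the semi-classical trace formula at a non-degenerate critical level.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorems of B.~Camus on the contribution of a
non-degenerate equilibrium to the semi-classical trace formula, near a non-zero
period of the linearized flow. A single dilation of time and phase space replaces
the blow-up and the three normal forms of the original proof, and covers the
definite and indefinite cases together. The argument yields complete asymptotic
expansions, free of logarithms, and corrects the constants in the leading terms.
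\end{abstract}
\end{frontmatter}

\section{Introduction}
Consider a self-adjoint $h$-admissible operator $P_h$ on $\mathbb{R}^n$, with
principal symbol $p$ and Hamilton flow $\Phi_t$, whose spectrum near an energy
$E$ consists of eigenvalues $\lambda_j(h)$. Trace formulae describe the sums
\begin{equation*}
\gamma(E,h,\varphi)=\sum_{|\lambda_j(h)-E|\leq\varepsilon}
\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big),\qquad h\to0,
\end{equation*}
through the fixed points of $\Phi_t$ on $\Sigma_E=p^{-1}(E)$. When $dp$ does not
vanish on $\Sigma_E$, the subject goes back to Gutzwiller \cite{GUT} and to Balian
and Bloch \cite{BB}. Proofs can be found in Brummelhuis and Uribe \cite{BU} and in
Paul and Uribe \cite{PU}.

On a critical level an equilibrium $z_0$ is fixed at all times, and its
contribution is singular at the periods of the linearized flow. Brummelhuis, Paul
and Uribe \cite{BPU} treated small times, and Khuat-Duy \cite{KhD} treated the
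non-zero periods $T$ for Schr\"odinger operators. Camus \cite{Cam} extended this
to general operators, for which the Hessian of $p$ can restrict to an indefinite
form $Q_T$ on the fixed space of $d\Phi_T(z_0)$. The contribution then involves a
homogeneous polynomial $R_k$, read off from the first non-linear term of $\Phi_T$.
His proof passes to polar coordinates, covers the sphere by charts of three kinds,
finds a normal form of the phase in each, and expands the three model integrals
separately. His later work on degenerate critical points, e.g.\ \cite{Cam2}, also
proceeds by normal forms. We know of no other proof of the indefinite case.

Our proof rests on one observation. With $s=t-T$, the principal part of the phase
is $sQ_T(u)+R_k(u)$. It is homogeneous under
$(s,u)\mapsto(\rho^{k-2}s,\rho u)$, and the hypotheses of \cite{Cam} say
precisely that it has no critical point with $u\neq0$. We dilate with
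$\rho=h^{1/k}$ and show that the integral becomes a \emph{smooth function of
$\rho$ up to $\rho=0$}. Outside the unit ball this is integration by parts, and
inside it is the ordinary stationary phase formula. The theorems are the Taylor
expansion of this function, the definite case being $k=2$. No normal form, chart
on the sphere or Mellin transform is needed, and the zeros of $R_k$ on the cone
$Q_T=0$ require no separate estimate. We also factor out the quadratic part of
$P_h$ exactly. What remains has no caustics near $z_0$, so that the theory of
global Fourier integral operators and Maslov indices is not needed either.

Several ingredients are borrowed. The splitting of the phase at $t=T$ and the
elimination of the non-degenerate variables are as in \cite{Cam}. Combining the
reduced propagator with Mehler's formula is the method of Doll, Gannot and Wunsch
\cite{DGW}; see also Zelditch \cite{Zel} and, at the bottom of a well, Hezari
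\cite{Hez}. The dilation by $h^{1/2}$ is the usual harmonic approximation, and
dyadic decomposition along dilations is a standard device for oscillatory
integrals. For the phase $sQ_T(u)$ alone, a complete expansion is contained in the
work of K\"uster and Ramacher on circle actions \cite{KR}. No result of these
papers is used below.

\section{Hypotheses and main results}
We work with the $h$-admissible operators of \cite{Rob}. We write $b^w$ for the
Weyl $h$-quantization of $b$, and $p+hp^1+\cdots$ for the real Weyl symbol of
$P_h$. Our conventions are
\begin{gather*}
\varphi(\lambda)=\frac1{2\pi}\int e^{it\lambda}\hat\varphi(t)\,dt,\qquad
H_f=(\partial_\xi f,-\partial_xf),\\
\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta ,
\end{gather*}
so that $\sigma(z,H_f)=df\cdot z$. The critical energy $E_c$ is subject to the
conditions of \cite{Cam}:\medskip

\noindent$(H_1)$ \textit{The set $p^{-1}([E_c-\varepsilon_0,E_c+\varepsilon_0])$
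is compact for some $\varepsilon_0>0$.}\\
$(H_2)$ \textit{There is exactly one critical point $z_0$ of $p$ on
$\Sigma_{E_c}$.}\\
$(H_3)$ \textit{In some symplectic chart centred at $z_0$ one has
$p=E_c+p_2+\mathcal{O}(|z|^3)$, where}
\begin{equation*}
p_2=\sum_{j=1}^np_{2,j},\qquad p_{2,j}=\frac{w_j}2(x_j^2+\sigma_j\xi_j^2),
\qquad w_j\neq0,\quad\sigma_j=\pm1 .
\end{equation*}
The linearized flow $A_t=d\Phi_t(z_0)$ is the flow of $p_2$, and it preserves each
plane $(x_j,\xi_j)$. A time $T\neq0$ is a \emph{period} if $A_T$ fixes a non-zero
vector. We fix a period $T$ and a real cut-off $\psi\in C_0^\infty(\mathbb{R}^{2n})$
equal to $1$ near $z_0$, and assume:\medskip

\noindent$(H_4)$ \textit{$\hat\varphi\in C_0^\infty(\mathbb{R}\setminus\{0\})$, and
its support contains no period other than $T$.}\\
$(H_5)$ \textit{If $t\in\mathrm{supp}\,\hat\varphi$,
$z\in\Sigma_{E_c}\cap\mathrm{supp}\,\psi$ and $\Phi_t(z)=z$, then $z=z_0$.}\medskip

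Let $\varepsilon<\varepsilon_0$, and let
$\Theta\in C_0^\infty(]E_c-\varepsilon,E_c+\varepsilon[)$ be real and equal to $1$
near $E_c$. The contribution of the equilibrium to $\gamma(E_c,h,\varphi)$ is
\begin{equation*}
\gamma_1(h)=\mathrm{Tr}\Big(\psi^w\,\varphi\Big(\frac{P_h-E_c}h\Big)\Theta(P_h)\Big).
\end{equation*}
The rest of $\gamma$ comes from the regular part of $\Sigma_{E_c}$ and does not
concern us here.

\begin{definition}
Let $\mathcal{P}_T$ be the set of indices $j$ with $\sigma_j=1$ and
$w_jT\in2\pi\mathbb{Z}$, and let $d_T$ be its cardinality. The corresponding planes
span $\mathfrak{F}_T=\mathrm{Ker}(A_T-\mathrm{Id})$, and we put
$Q_T=p_2|_{\mathfrak{F}_T}$. We also set
\begin{gather*}
D_j(t)=\frac{i}{2\sin(w_jt/2)}\ \text{ if }\sigma_j=1,\qquad
D_j(t)=\frac1{2|\sinh(w_jt/2)|}\ \text{ if }\sigma_j=-1,\\
D(t)=\prod_{j=1}^nD_j(t),\qquad
\kappa_T=\prod_{j\in\mathcal{P}_T}e^{iw_jT/2}\prod_{j\notin\mathcal{P}_T}D_j(T).
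\end{gather*}
\end{definition}
Thus $|D(t)|=|\det(\mathrm{Id}-A_t)|^{-1/2}$, and $(t-T)^{d_T}D(t)$ is smooth near
$T$. Both indices of inertia of $Q_T$ are even. In particular $d_T\geq2$ when $Q_T$
is indefinite.

\begin{definition}
Let $k\geq3$ be the least integer with $d^{k-1}\Phi_T(z_0)\neq0$, derivatives being
taken in the chart of $(H_3)$, and put
\begin{equation*}
R_k(u)=\frac1{k!}\,\sigma\big(u,d^{k-1}\Phi_T(z_0)(u,\dots,u)\big),\qquad
u\in\mathfrak{F}_T .
\end{equation*}
Let $M_T=\{Q_T=0\}\cap\mathbb{S}^{2d_T-1}$. It carries the Liouville measure $dL$,
defined from the surface measure $d\theta$ of the sphere by
$dL\wedge dQ_T=d\theta$. We write $\tilde R_k=R_k|_{M_T}$.
\end{definition}

\begin{theorem}\label{definite}
Assume $(H_1)$ to $(H_5)$, and that $\pm Q_T$ is positive definite. Then
$\gamma_1(h)\sim\sum_{l\geq0}c_lh^l$, with
\begin{equation*}
c_0=\frac1{2\pi}\Big\langle(t-T\pm i0)^{-d_T},\,
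(t-T)^{d_T}D(t)\,\hat\varphi(t)\,e^{itp^1(z_0)}\Big\rangle .
\end{equation*}
\end{theorem}
For indefinite $Q_T$, the two situations considered in \cite{Cam} amount to one
condition:\medskip

\noindent$(H_6)$ \textit{At each $u\neq0$ with $Q_T(u)=R_k(u)=0$, if there is any,
$\nabla Q_T(u)$ and $\nabla R_k(u)$ are linearly independent.}\medskip

By Euler's identity both gradients are then tangent to the sphere, so $0$ is a
regular value of $\tilde R_k$. The image of $dL$ under $\tilde R_k$ therefore has a
smooth density near $0$. This gives a meaning to the integral in the next
statement.

\begin{theorem}\label{indefinite}
Assume $(H_1)$ to $(H_6)$, and that $Q_T$ is indefinite. Then
\begin{equation*}
\gamma_1(h)\sim h^{\frac{2d_T+k-2}k-d_T}\sum_{l\geq0}c_lh^{l/k},\qquad
c_0=K_T\,\hat\varphi(T)\,e^{iTp^1(z_0)},
\end{equation*}
where, with $\alpha=(2d_T-2)/k$,
\begin{equation*}
K_T=\frac{\kappa_T\,\Gamma(\alpha)}{k\,(2\pi)^{d_T}}\;e^{i\pi\alpha/2}
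\int_{M_T}(\tilde R_k+i0)^{-\alpha}\,dL .
\end{equation*}
If $\tilde R_k$ has no zero, then
$e^{i\pi\alpha/2}(\tilde R_k+i0)^{-\alpha}
=e^{i\pi\alpha\,\mathrm{sign}(\tilde R_k)/2}|\tilde R_k|^{-\alpha}$.
\end{theorem}

\begin{remark}
{\rm These are Theorems 3 and 4 of \cite{Cam}, whose arXiv version we quote. The
expansions contain the error bounds $\mathcal{O}(h^{1/2})$ and
$\mathcal{O}(h^{1/k})$ stated there. We have had to correct the printed statements
on three points.

(i) The definition of $k$ there reads $d^k\Phi_T(z_0)\neq0$, which would make
$R_k$ vanish. We follow the convention of the proofs in \cite{Cam}.

(ii) In Theorem \ref{definite} the density $|D|$ is replaced by $D$, which carries
the phases, and the side of $i0$ depends on the sign of $Q_T$.

(iii) The constant prefactors differ. In Section 7 we compute two examples from
their eigenvalues. They agree with the formulae above, whereas the printed
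constants are off by factors of modulus $4\pi$ and $2\pi$.}
\end{remark}

\section{Oscillatory representation of $\gamma_1$}
\subsection{Classical results and localization}
Besides Mehler's formula and the WKB construction, recalled where they are used,
we need the following textbook facts.\medskip

\noindent(a) \emph{Functional calculus} \cite[Ch.~III]{Rob}. For real
$f\in C_0^\infty(]E_c-\varepsilon_0,E_c+\varepsilon_0[)$ one has
$f(P_h)=b^w+\mathcal{O}(h^\infty)$ in operator norm. Here
$b\sim f(p)+hf'(p)p^1+\cdots$ is real and supported in a fixed compact set. Each
term after the first is a combination, with smooth coefficients, of the
$f^{(m)}(p)$, $m\geq1$.\smallskip

\noindent(b) \emph{Egorov's theorem} \cite[Ch.~11]{Zw}. Let $P$ have such a symbol,
and let $b_1,b_2\in C_0^\infty$. If the flow of $P$ at time $t$ maps
$\mathrm{supp}\,b_1$ off $\mathrm{supp}\,b_2$, for $t$ in a compact set, then
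$b_1^we^{itP/h}b_2^w=\mathcal{O}(h^\infty)$ in trace norm on that set.\smallskip

\noindent(c) \emph{Covariance} \cite[Thm.~18.5.9]{HOR}. An affine symplectic change
of variables in Weyl symbols amounts to a unitary conjugation. In particular
$e^{itp_2^w/h}b^we^{-itp_2^w/h}=(b\circ A_t)^w$.\smallskip

\noindent(d) \emph{Stationary phase} \cite[\S7.7]{HOR}. Let $f$ and $b$ be smooth in
$y\in\mathbb{R}^m$ and in compact parameters, with $b$ supported in a fixed compact
set. If $\mathrm{Im}\,f\geq0$ and $\nabla f\neq0$ on this set, then
$\int e^{i\tau f}b\,dy=\mathcal{O}(\tau^{-\infty})$ as $\tau\to+\infty$, with bounds
linear in the seminorms of $b$. If $f$ is real and has there a single critical
point $y_c$, which is non-degenerate, then as $\tau\to\pm\infty$
\begin{equation*}
e^{-i\tau f(y_c)}\int e^{i\tau f}b\,dy\sim
e^{\pm\frac{i\pi}4\mathrm{sgn}f''}|\tau|^{-m/2}\sum_{l\geq0}b_l\tau^{-l},\qquad
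b_0=\frac{(2\pi)^{m/2}b(y_c)}{|\det f''(y_c)|^{1/2}} .
\end{equation*}
The $b_l$ are the same for both signs and are combinations of derivatives of $b$ at
$y_c$. By the Morse lemma, the expansion may be differentiated in the
parameters.\medskip

Take $f(\lambda)=\lambda-E_c$ near $[E_c-\varepsilon,E_c+\varepsilon]$, and let $P$ be
the operator $b^w$ given by (a). Near $\Sigma_{E_c}$ its symbol is
$p-E_c+hp^1+\cdots$ and its flow is $\Phi_t$. Let $b\in C_0^\infty$ be supported in
the interior of $\{\Theta(p)=1\}$. Since $b^w$ has trace norm
$\mathcal{O}(h^{-n})$, (a) and Fourier inversion give
\begin{equation}\label{fourier}
\mathrm{Tr}\Big(b^w\varphi\Big(\frac{P_h-E_c}h\Big)\Theta(P_h)\Big)
=\frac1{2\pi}\int\hat\varphi(t)\,\mathrm{Tr}(b^we^{itP/h})\,dt+\mathcal{O}(h^\infty).
\end{equation}

\begin{lemma}\label{cutoff}
Under $(H_5)$, replacing $\psi$ by a cut-off equal to $1$ near $z_0$ and of smaller
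support changes $\gamma_1$ by $\mathcal{O}(h^\infty)$.
\end{lemma}
{\it Proof.} By $(H_5)$ and compactness, the difference of the two cut-offs is a
finite sum of functions $b\in C_0^\infty(B)$, where each open ball $B$ is of one of
two kinds. Either $\overline B$ misses $\Sigma_{E_c}$, or else $\Theta(p)=1$ on $B$
and $\Phi_t(B)\cap B=\emptyset$ for all $t\in\mathrm{supp}\,\hat\varphi$.

In the first case we may shrink the support of $\Theta$, since $\varphi$ decreases
rapidly, and then $b^w\Theta(P_h)$ is negligible by (a). In the second case take
$\tilde b\in C_0^\infty(B)$ equal to $1$ near $\mathrm{supp}\,b$. By cyclicity,
$\mathrm{Tr}(b^we^{itP/h})=\mathrm{Tr}(b^we^{itP/h}\tilde b^w)+\mathcal{O}(h^\infty)$,
and we conclude by (b) and (\ref{fourier}).\hfill$\blacksquare$\medskip

This is the only use of $(H_5)$. In the rest of Sections 3 and 4, $T$ is any
non-zero time, with $d_T=0$ if it is not a period. The cut-offs $\hat\varphi$ and
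$\psi$ are supported close to $T$ and $z_0$. By (c) we may assume that $z_0=0$ and
that the standard coordinates agree to first order with the chart of $(H_3)$.

\subsection{The quadratic part}
Let $\mathrm{Op}(B)$ denote the operator with kernel
$(2\pi h)^{-n}\int e^{i(x-y)\cdot\eta/h}B(x,\eta)\,d\eta$. In the $j$-th plane write
\begin{equation*}
A_{-t}=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}.
\end{equation*}
We can have $\mathsf a(T)=0$ only if $\sigma_j=1$ and $\cos w_jT=0$. In such a plane
we pass, by (c), to the coordinates $(x_j,\xi_j+x_j)$, in which
$\mathsf a(T)=\pm1$. This does not affect $\mathfrak{F}_T$. For $t$ near $T$,
Mehler's formula \cite[Thm.~4.51]{Fol} reads
\begin{equation}\label{mehler}
e^{itp_{2,j}^w/h}=\mathrm{Op}\big(m_j(t)e^{iq_{j,t}/h}\big),\qquad
q_{j,t}=\frac{\mathsf cx^2+2x\eta-\mathsf b\eta^2}{2\mathsf a}-x\eta ,
\end{equation}
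where $m_j$ is a continuous square root of $1/\mathsf a$. If $\sigma_j=-1$, then
$\mathsf a=\cosh w_jt$ never vanishes, so $m_j>0$. We put $m=\prod m_j$ and
$q_t=\sum q_{j,t}$. Then $S_2=x\cdot\eta+q_t$ generates $A_{-t}$:
\begin{equation}\label{gen2}
A_{-t}(\partial_\eta S_2,\eta)=(x,\partial_xS_2).
\end{equation}

\begin{lemma}\label{quadratic}
If $j\in\mathcal{P}_T$, then $q_{j,T}=0$, $\partial_tq_{j,t}|_{t=T}=p_{2,j}$ and
$m_j(T)=e^{iw_jT/2}$. If $t$ is near $T$ and $j\notin\mathcal{P}_t$, then $q_{j,t}$
is non-degenerate and its Fresnel integral satisfies
\begin{equation}\label{fresnel}
\frac{m_j(t)}{2\pi}\int_{\mathbb{R}^2}e^{iq_{j,t}}\,dx\,d\eta=D_j(t).
\end{equation}
\end{lemma}
{\it Proof.} For $j\in\mathcal{P}_T$ we have $\mathsf a=\cos w_jt$ and
$\mathsf c=-\mathsf b=\sin w_jt$. Moreover $p_{2,j}^w$ has eigenvalues
$hw_j(l+\frac12)$, $l\geq0$, so that $e^{iTp_{2,j}^w/h}=e^{iw_jT/2}\,\mathrm{Id}$.
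This gives the first assertion.

Next, $\det q_{j,t}''=(2-\mathsf a-\mathsf d)/\mathsf a$, which is non-zero for
$j\notin\mathcal{P}_t$. If $\sigma_j=-1$ it is negative, so the signature is $0$ and
the left side of (\ref{fresnel}) is $(2\cosh w_jt-2)^{-1/2}=D_j(t)$. If
$\sigma_j=1$, then (\ref{mehler}) extends analytically to $t$ near $T$ with
$\mathrm{Im}(w_jt)>0$. There the operator has a Schwartz kernel, so the left side
of (\ref{fresnel}) converges absolutely and equals the trace
$\sum_{l\geq0}e^{iw_jt(l+1/2)}=D_j(t)$. Now let
$\mathrm{Im}\,t\to0$.\hfill$\blacksquare$

\subsection{The reduced propagator}
Put $W(t)=e^{itp_2^w/h}e^{-itP/h}\psi^w$. By (c), $ih\partial_tW=H(t)W$, where the
Weyl symbol of $H(t)$ near the origin is
\begin{equation*}
r_t+h\,p^1\circ A_t+\cdots,\qquad r_t=(p-E_c-p_2)\circ A_t=\mathcal{O}(|z|^3).
\end{equation*}
The flow of $r_t$ is $A_{-t}\circ\Phi_t$, which is tangent to the identity at $0$
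\emph{for every} $t$. Hence for $|t|\leq|T|+1$, and $z=(x,\eta)$ in a fixed
neighbourhood of $0$, the equation $\partial_tS+r_t(x,\partial_xS)=0$ with
$S|_{t=0}=x\cdot\eta$ has a smooth solution. It satisfies
\begin{equation}\label{gen}
A_{-t}\circ\Phi_t(\partial_\eta S,\eta)=(x,\partial_xS),\qquad
S=x\cdot\eta+\mathcal{O}(|z|^3).
\end{equation}
The WKB construction (\cite[\S10.2]{Zw}, \cite[Ch.~IV]{Rob}) applies as long as $S$
exists. It provides $b\sim\sum h^lb_l(t,z)$, supported where
$(\partial_\eta S,\eta)\in\mathrm{supp}\,\psi$, such that
$\mathrm{Op}(e^{i(S-x\cdot\eta)/h}b)$ satisfies the equation and the initial
condition of $W$ up to $\mathcal{O}(h^\infty)$ in trace norm. By Duhamel's formula
it equals $W(t)$ up to such an error. The first transport equation is
\begin{equation*}
\partial_tb_0+V\cdot\partial_xb_0+
\big(\tfrac12\mathrm{div}_xV+i\,p^1\circ A_t(x,\partial_xS)\big)b_0=0,\qquad
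b_0|_{t=0}=\psi,
\end{equation*}
with $V=\partial_\xi r_t(x,\partial_xS)=\mathcal{O}(|z|^2)$. Therefore
$b_0(t,0)=e^{-itp^1(z_0)}$.

Now $\psi^we^{itP/h}=W(t)^*e^{itp_2^w/h}$, and Plancherel's formula gives
$\mathrm{Tr}(\mathrm{Op}(B_1)^*\mathrm{Op}(B_2))=(2\pi h)^{-n}\int\overline{B_1}B_2$.
By (\ref{fourier}) and (\ref{mehler}) we obtain, modulo $\mathcal{O}(h^\infty)$,
\begin{gather}
\gamma_1(h)=\frac1{2\pi(2\pi h)^n}\iint e^{i\Omega(t,z)/h}\,\hat\varphi(t)\,m(t)\,
\overline{b(t,z,h)}\,dz\,dt,\label{IO}\\
\Omega=S_2-S=q_t(z)+\mathcal{O}(|z|^3).\notag
\end{gather}

\section{The phase function and the classical dynamics}
Write $d=d_T$, $t=T+s$ and $z=(u,v)$, where $u\in\mathfrak{F}_T$ and $v$ collects
the other planes. The form $q_t$ has no mixed terms in $(u,v)$, and by Lemma
\ref{quadratic} it is non-degenerate in $v$. So the equation $\partial_v\Omega=0$
has, near $(T,0)$, a unique solution $v(t,u)=\mathcal{O}(|u|^2)$. Put
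\begin{equation*}
\Psi(s,u)=\Omega(t,u,v(t,u)),\qquad R(u)=\Psi(0,u).
\end{equation*}
Then $\Psi=\sum_{j\in\mathcal{P}_T}q_{j,t}+\mathcal{O}(|u|^3)$, and Lemma
\ref{quadratic} gives
\begin{equation}\label{shape}
\Psi=s\,g(s,u)+R(u),\qquad g=g_2(s,u)+\mathcal{O}(|u|^3),\qquad
R=\mathcal{O}(|u|^3).
\end{equation}
Here $g$ is smooth, and $g_2(s,\cdot)=s^{-1}\sum_{j\in\mathcal{P}_T}q_{j,t}$ is a
quadratic form with $g_2(0,\cdot)=Q_T$. Stationary phase in $v$ and
(\ref{fresnel}) turn (\ref{IO}) into
\begin{gather}
\gamma_1(h)\sim\frac1{2\pi(2\pi h)^d}\sum_{l\geq0}h^l
\iint e^{i\Psi(s,u)/h}a_l(s,u)\,du\,ds,\label{reduced}\\
a_0(s,0)=\hat\varphi(t)\,e^{itp^1(z_0)}\prod_{j\in\mathcal{P}_T}m_j(t)
\prod_{j\notin\mathcal{P}_T}D_j(t).\label{amplitude}
\end{gather}
The $a_l$ are smooth. Their supports are as close to the origin as we wish,
provided those of $\hat\varphi$ and $\psi$ are small.

It remains to identify the first term of $R$. The identity (\ref{LS}) below is a
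form of the classical Lyapunov--Schmidt reduction for periodic orbits near an
equilibrium; compare \cite{Mos}.

\begin{lemma}\label{jet}
With $k$ and $R_k$ as in Definition 2, $R=R_k+\mathcal{O}(|u|^{k+1})$.
\end{lemma}
{\it Proof.} Let $\zeta=(\partial_\eta S,\eta)$. By (\ref{gen}) and (\ref{gen2}),
\begin{equation*}
\Phi_t(\zeta)=A_t(x,\partial_xS_2-\partial_x\Omega)
=\zeta+(\partial_\eta\Omega,0)-A_t(0,\partial_x\Omega).
\end{equation*}
Take $t=T$ and $z=(u,v(T,u))$. Then $\partial_v\Omega=0$,
$\partial_u\Omega=\nabla R$, and $A_T$ is the identity on $\mathfrak{F}_T$. Hence
\begin{equation}\label{LS}
\Phi_T(\zeta)-\zeta=H_R(u)\in\mathfrak{F}_T,\qquad\zeta=u+\mathcal{O}(|u|^2).
\end{equation}
Passing to the chart of $(H_3)$, which is tangent to the identity, only adds a term
$\mathcal{O}(|u||H_R|)$ to the right side of the first equation. In that chart
$\Phi_T(z)=A_Tz+Y(z)+\mathcal{O}(|z|^k)$, where $Y$ is homogeneous of degree $k-1$
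and $\sigma(u,Y(u))=kR_k(u)$.

Let $\pi$ be the projection on $\mathfrak{F}_T$ along the other planes. Since
$\pi(A_T-\mathrm{Id})=0$, applying $\pi$ to (\ref{LS}) gives
$H_R(u)=\pi Y(u)+\mathcal{O}(|u|^k)$. Thus
\begin{equation*}
dR(u)\cdot u=\sigma(u,H_R(u))=kR_k(u)+\mathcal{O}(|u|^{k+1}),
\end{equation*}
and we integrate along rays.\hfill$\blacksquare$

\section{Dilations of the phase function}
The following statement contains all the analysis of the degenerate integrals. We
write $Q=Q_T$.

\begin{proposition}\label{scaling}
Let $\Psi$ be as in (\ref{shape}), and assume one of the following:
\begin{itemize}
\item[(A)] $\pm Q$ is positive definite, in which case we set $k=2$;
\item[(B)] $Q$ is indefinite, $R=R_k+\mathcal{O}(|u|^{k+1})$ with $k\geq3$, and
$(H_6)$ holds.
\end{itemize}
Then there is $\delta>0$ such that, for each
$a\in C_0^\infty(\{|s|<\delta,\,|u|<\delta\})$,
\begin{equation*}
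\iint e^{i\Psi/h}a\,du\,ds=h^{\frac{2d+k-2}k}J(h^{1/k}),\qquad
J\in C^\infty([0,\delta]).
\end{equation*}
In case (A) the odd derivatives of $J$ vanish at $0$, and
\begin{equation}\label{JA}
J(0)=\big\langle(s\pm i0)^{-d},c(s)a(s,0)\big\rangle,
\end{equation}
where $c$ is smooth and $c(s)=s^d\int e^{isg_2(s,y)}dy$ for $s\neq0$. In case (B),
with $\alpha=(2d-2)/k$,
\begin{equation}\label{JB}
J(0)=\frac{2\pi}k\,a(0,0)\,\Gamma(\alpha)\,e^{i\pi\alpha/2}
\int_{M_T}(\tilde R_k+i0)^{-\alpha}dL .
\end{equation}
\end{proposition}
{\it Proof.} By Taylor's formula, $G(s,\rho,y)=\rho^{-2}g(s,\rho y)$ and
$B(\rho,y)=\rho^{-k}R(\rho y)$ are smooth across $\rho=0$, and $G(0,0,y)=Q(y)$. Put
\begin{gather*}
\Psi^\rho(\tau,y)=\rho^{-k}\Psi(\rho^{k-2}\tau,\rho y)
=\tau\,G(\rho^{k-2}\tau,\rho,y)+B(\rho,y),\\
a^\rho(\tau,y)=a(\rho^{k-2}\tau,\rho y).
\end{gather*}
The substitution $s=\rho^{k-2}\tau$, $u=\rho y$, with $\rho=h^{1/k}$, gives the
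required identity with $J(\rho)=\iint e^{i\Psi^\rho}a^\rho\,dy\,d\tau$. We always
integrate in $y$ first, unless we say otherwise.

Choose a smooth function $\chi$ of $|y|$, equal to $1$ for $|y|\leq1$ and to $0$ for
$|y|\geq2$, and put $\beta(y)=\chi(y)-\chi(2y)$. We insert
$1=\chi(y)+\sum_{j\geq1}\beta(2^{-j}y)$ and dilate the $j$-th term by $2^j$. This
gives
\begin{gather}
J(\rho)=J_0(\rho)+\sum_{j\geq1}2^{j(2d+k-2)}N(2^j\rho,2^{jk}),\label{dyadic}\\
J_0(\rho)=\iint e^{i\Psi^\rho}a^\rho\chi\,dy\,d\tau,\qquad
N(\rho,\lambda)=\iint e^{i\lambda\Psi^\rho}a^\rho\beta\,dy\,d\tau .\notag
\end{gather}
We shall see that the right side of (\ref{dyadic}) is defined and smooth up to
$\rho=0$.\medskip

\noindent\textbf{Step 1: the shells.} We claim that
$\partial_\rho^lN(\rho,\lambda)=\mathcal{O}(\lambda^{-\infty})$ for every $l$,
uniformly in $\rho$. This shows that the series in (\ref{dyadic}) converges in
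$C^\infty$.

On the support of the integrand, $\frac12\leq|y|\leq2$, $|\rho|\leq2\delta$ and
$|\rho^{k-2}\tau|\leq\delta$. Its $l$-th derivative in $\rho$ is
$e^{i\lambda\Psi^\rho}$ times an amplitude whose derivatives in $(\tau,y)$ are all
$\mathcal{O}(\lambda^l(1+|\tau|)^{2l})$.

As $Q$ is non-degenerate, $|\nabla_yG|$ is bounded below for small $\delta$. So
there is $\tau_0$ such that, for $|\tau|\geq\tau_0$, the phase
$\Psi^\rho/\tau=G+B/\tau$ is bounded in $C^\infty_y$ and its $y$-gradient is bounded
below. In this region integration by parts in $y$ gains any power of
$\lambda|\tau|$.

On the compact region $|\tau|\leq2\tau_0$, the phase $\Psi^\rho$ has no critical
point in $(\tau,y)$ once $\delta$ is small enough. In case (A) this holds because
$\tau=s$ is small and $\partial_\tau\Psi^\rho$ is close to $Q(y)\neq0$. In case (B),
$\Psi^\rho$ is $C^1$-close to $\Psi^0=\tau Q+R_k$. At a critical point of $\Psi^0$ we
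would have $Q=0$ and $\tau\nabla Q+\nabla R_k=0$, hence $R_k=0$ by Euler's identity,
contrary to $(H_6)$. So here integration by parts in $(\tau,y)$ gains any power of
$\lambda$. A partition of unity in $\tau$ proves the claim.\medskip

\noindent\textbf{Step 2: the ball.} In case (A), $J_0$ is the integral of a smooth
function over a fixed compact set, so it is smooth. In this case everything above
holds for $\rho$ of either sign, and the substitution $y\mapsto-y$ shows that $J$ is
even.

In case (B), put $\mu=\rho^{k-2}$. Then $J_0(\rho)=\int F(\tau,\mu\tau,\rho)\,d\tau$,
where
\begin{equation*}
F(\tau,s,\rho)=\int e^{i\tau G(s,\rho,y)}\,e^{iB(\rho,y)}a(s,\rho y)\chi(y)\,dy .
\end{equation*}
For small $\delta$, the only critical point of $G(s,\rho,\cdot)$ in $|y|\leq2$ is
$y=0$. It has critical value $0$ and the signature of $Q$. Since the indices of
inertia are even, $e^{-i\pi\,\mathrm{sgn}Q/4}=(-1)^de^{i\pi\,\mathrm{sgn}Q/4}$. So by
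(d), $F$ has \emph{the same} expansion in $\tau^{-d},\tau^{-d-1},\dots$ at $+\infty$
and at $-\infty$. Re-expanding in powers of $(\tau+i)^{-1}$, we get for each $m>d$
\begin{equation*}
F=\sum_{l=d}^{m-1}\frac{f_l(s,\rho)}{(\tau+i)^l}+F_m(\tau,s,\rho).
\end{equation*}
The $f_l$ are smooth and compactly supported in $s$, and all derivatives of $F_m$
in $(s,\rho)$ are $\mathcal{O}((1+|\tau|)^{-m})$. Hence
$\int F_m(\tau,\mu\tau,\rho)\,d\tau$ is of class $C^{m-2}$ in $(\mu,\rho)$. For the
other terms and $\mu>0$,
\begin{align*}
\int\frac{f_l(\mu\tau,\rho)}{(\tau+i)^l}\,d\tau
&=\mu^{l-1}\int\frac{f_l(s,\rho)}{(s+i\mu)^l}\,ds\\
&=\frac{(-i)^l\mu^{l-1}}{(l-1)!}\int_0^\infty\omega^{l-1}e^{-\mu\omega}
\hat f_l(-\omega,\rho)\,d\omega ,
\end{align*}
where $\hat f_l$ is the Fourier transform in $s$. The last expression is smooth for
$\mu\geq0$. The first and last expressions also agree at $\mu=0$, where both vanish
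because $l\geq d\geq2$. As $m$ is arbitrary, $J_0$ is smooth, and so is
$J$.\medskip

\noindent\textbf{Step 3: the value at $0$.} Taking partial sums in (\ref{dyadic}),
\begin{equation}\label{limit}
J(0)=\lim_{j\to\infty}\iint e^{i\Psi^0}a^0\,\chi(2^{-j}y)\,dy\,d\tau .
\end{equation}

In case (A), $\Psi^0=sg_2(s,y)$ and $a^0=a(s,0)$. Integration by parts in $s$ shows
that $\int e^{i(s\pm i\nu)g_2(s,y)}a(s,0)\,ds$ decreases rapidly in $y$, uniformly
for small $\nu\geq0$. By dominated convergence we may therefore drop $\chi$ in
(\ref{limit}), with the $s$-integral done first, and obtain $J(0)$ as the limit of
$\iint e^{i(s\pm i\nu)g_2}a(s,0)\,ds\,dy$ as $\nu\downarrow0$. For $\nu>0$ the
$y$-integral is Gaussian:
\begin{equation*}
\int e^{i(s\pm i\nu)g_2(s,y)}dy=(s\pm i\nu)^{-d}c(s),\qquad
c(s)=(\pm i)^d\int e^{-|g_2(s,y)|}dy .
\end{equation*}
Letting $\nu\downarrow0$ gives both (\ref{JA}) and the stated expression of $c$.

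In case (B), $\Psi^0=\tau Q+R_k$ and $a^0=a(0,0)$. For
$f\in C_0^\infty(\mathbb{R}^{2d})$ we have
\begin{equation}\label{cone}
\iint e^{i\tau Q}f\,dy\,d\tau
=2\pi\int_0^\infty\int_{M_T}f(r\theta)\,dL(\theta)\,r^{2d-3}dr .
\end{equation}
Indeed, the $y$-integral is $\mathcal{O}(|\tau|^{-d})$, so we may insert
$e^{-\nu\tau^2}$ and let $\nu\downarrow0$. If $\delta_\nu$ is the centred Gaussian
density of variance $2\nu$, the regularized integral is
\begin{equation*}
2\pi\int_0^\infty\Big(\int_{\mathbb{S}^{2d-1}}\delta_{\nu/r^4}(Q(\theta))
f(r\theta)\,d\theta\Big)r^{2d-3}dr .
\end{equation*}
Since $0$ is a regular value of $Q$ on the sphere, the inner integral is uniformly
bounded and tends to $\int_{M_T}f(r\theta)\,dL$. This proves (\ref{cone}).

We apply it to $f=e^{iR_k}\chi(2^{-j}\cdot)$ and put $\omega=r^k$. The integral in
(\ref{limit}) becomes $\frac{2\pi}k\,a(0,0)\int_{M_T}E_j(\tilde R_k)\,dL$, where
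\begin{equation*}
E_j(\lambda)=\int_0^\infty e^{i\lambda\omega}\omega^{\alpha-1}
\chi(2^{-j}\omega^{1/k})\,d\omega\ \longrightarrow\
\Gamma(\alpha)e^{i\pi\alpha/2}(\lambda+i0)^{-\alpha}.
\end{equation*}
The convergence holds in $\mathcal{S}'(\mathbb{R})$ \cite[Example~7.1.17]{HOR}. By
integration by parts for $\omega\geq1$, it is also uniform on compact subsets of
$\lambda\neq0$. The image of $dL$ under $\tilde R_k$ is a compactly supported
measure, smooth near $0$. We may thus pass to the limit, which gives
(\ref{JB}).\hfill$\blacksquare$

\section{Proofs of the main theorems}
A finite partition of unity splits $\hat\varphi$ into one piece supported close to
$T$ and pieces supported close to times that are not periods. By Lemma
\ref{cutoff} we may take the support of $\psi$ small enough for all of them.

Near a time that is not a period we have $d=0$ and $\Psi=0$. Then (\ref{reduced})
is already an expansion in powers of $h$, and by (\ref{amplitude}) its first term
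is $\frac1{2\pi}\int D(t)\hat\varphi(t)e^{itp^1(z_0)}dt$. These pieces satisfy the
formula of Theorem \ref{definite}. In Theorem \ref{indefinite} they only affect the
$c_l$ with $l\geq(d_T-1)(k-2)\geq1$. So we may assume that $\hat\varphi$ is
supported close to $T$.\medskip

\noindent\textbf{The case $Q_T$ definite.} We apply case (A) of Proposition
\ref{scaling} to each term of (\ref{reduced}) and expand $J$ by Taylor's formula.
Only even powers of $h^{1/2}$ occur, which gives the expansion. By
(\ref{amplitude}) and (\ref{fresnel}),
\begin{equation*}
(2\pi)^{-d}c(s)\,a_0(s,0)=s^dD(t)\,\hat\varphi(t)\,e^{itp^1(z_0)},\qquad t=T+s,
\end{equation*}
first for $s\neq0$ and then at $s=0$ by continuity. Now (\ref{JA}) gives $c_0$, and
Theorem \ref{definite} is proved.\hfill$\blacksquare$\medskip

\noindent\textbf{The case $Q_T$ indefinite.} By Lemma \ref{jet}, case (B) of
Proposition \ref{scaling} applies to each term of (\ref{reduced}). Taylor's formula
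for $J$ gives the expansion. By (\ref{amplitude}) and Lemma \ref{quadratic} we have
$a_0(0,0)=\kappa_T\hat\varphi(T)e^{iTp^1(z_0)}$. Now (\ref{JB}) gives $c_0$, and
Theorem \ref{indefinite} is proved.\hfill$\blacksquare$

\section{Examples}
The two computations below check the constants and are not part of the proof. We
write $I_j=\frac12(x_j^2+\xi_j^2)$, and take $E_c=0$ and $\hat\varphi$ supported near
$T=2\pi$.\medskip

\noindent\textbf{The harmonic oscillator.} Let $n=1$ and $P_h=I_1^w$. Modulo
$\mathcal{O}(h^\infty)$,
\begin{equation*}
\gamma_1(h)=\sum_{l\geq0}\varphi(l+\tfrac12)
=\frac1{2\pi}\Big\langle\frac i{2\sin((t+i0)/2)},\hat\varphi\Big\rangle ,
\end{equation*}
in agreement with Theorem \ref{definite}. When $\hat\varphi$ is supported on one
side of $T$, the formula printed in \cite{Cam} is smaller in modulus by a factor
$4\pi$.\medskip

\noindent\textbf{A perturbed pair of oscillators.} Let
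$P_h=I_1^w-I_2^w+4(I_2^w)^2$, which quantizes the first example of \cite{Cam}. Here
$p^1=0$, $d_T=2$ and $\kappa_T=1$. The map $\Phi_{2\pi}$ is the time-one flow of
$8\pi I_2^2$, so $k=4$ and $R_4=8\pi I_2^2$. On $M_T$ we have $I_1=I_2=\frac14$ and
$\tilde R_4=\pi/2$, and $dL$ has total mass $2\pi^2$. Theorem \ref{indefinite} gives
\begin{equation}\label{check}
\gamma_1(h)=\frac{e^{i\pi/4}}{4\sqrt2}\,h^{-1/2}\hat\varphi(2\pi)
+\mathcal{O}(h^{-1/4}).
\end{equation}

To compute directly, take an even $\chi_0\in C_0^\infty(]-\frac18,\frac18[)$ equal to
$1$ near $0$. No point of $\Sigma_0$ with $0<I_2<\frac18$ has a period near $2\pi$.
So, as in Lemma \ref{cutoff}, we may replace $\psi^w$ by $\chi_0(I_2^w)$. Modulo
$\mathcal{O}(h^\infty)$ this yields
\begin{equation*}
\gamma_1(h)=\sum_{l_1,l_2\geq0}\chi_0\big(h(l_2+\tfrac12)\big)\,
\varphi\big(l_1-l_2+4h(l_2+\tfrac12)^2\big).
\end{equation*}
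Letting $l_1$ run over $\mathbb{Z}$ changes the sum by $\mathcal{O}(1)$. Poisson
summation in $l_1$ and then in $l_2$ gives, modulo $\mathcal{O}(1)$,
\begin{equation*}
\gamma_1(h)=\frac{\hat\varphi(2\pi)}2\int_{\mathbb{R}}\chi_0(hx)e^{8\pi ihx^2}dx
=\frac{\hat\varphi(2\pi)}2\,\frac{e^{i\pi/4}}{\sqrt{8h}} .
\end{equation*}
This confirms (\ref{check}). The constant printed in Theorem 4 of \cite{Cam} is
$-1/(2\pi)$ times this one.

\end{document}
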